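\documentclass{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,xspace}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\CR}{\mathcal{CR}}
\newcommand{\vmu}{\bm{\mu}}
\newcommand{\vnu}{\bm{\nu}}
\newcommand{\vw}{\bm{w}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vN}{\bm{N}}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\TaS}{\textsc{Track-and-Stop}\xspace}
\newcommand{\EBS}{\textsc{Exploration-Biased Sampling}\xspace}

\title{A Short Proof of the Non-asymptotic Bound\\ for Exploration-Biased Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

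\begin{document}
\maketitle

\begin{abstract}
We give an elementary and self-contained proof of the non-asymptotic bound of Barrier, Garivier and Koc\'ak for \EBS, a fixed-confidence strategy for identifying the best arm of a Gaussian bandit. The original proof requires solving the sample complexity optimization problem and studying the monotonicity and regularity of its solution. We replace this analysis by one inequality between gaps. The conclusion is also stronger: on the event that the confidence intervals are valid, the strategy always stops by time $(1+\eta)T(\vmu)\log(1/\delta)$. The remainder terms of the original theorem thus disappear, and the explicit range of admissible risks $\delta$ is larger.
\end{abstract}

\section{Introduction}

An experimenter who compares several options through noisy trials wants to name the best one after as few trials as possible. In the Gaussian bandit model of this task there are $K\geq2$ arms. At each time $t$ the experimenter selects an arm $A_t\in[K]=\{1,\dots,K\}$ and receives a fresh sample from $\mathcal N(\mu_{A_t},1)$. The unknown vector $\vmu$ lies in the set $\cG^*$ of points of $[0,1]^K$ with a unique largest coordinate. Sampling ends at a stopping time $\tau_\delta$, and the arm then recommended may be wrong with probability at most $\delta$.

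The difficulty of the task is measured by a max-min problem. For $\vnu\in\R^K$ with a unique best arm $a$ and gaps $\Delta_b(\vnu)=\nu_a-\nu_b$, and for $\vv\in[0,\infty)^K$, let
\begin{equation}\label{eq:g}
g(\vnu,\vv)=\frac12\min_{b\neq a}\frac{v_av_b}{v_a+v_b}\,\Delta_b(\vnu)^2
\qquad\text{and}\qquad
T(\vnu)^{-1}=\max_{\vv\in\Sigma_K}g(\vnu,\vv)\;,
\end{equation}
where $0/0=0$ and $\Sigma_K$ is the probability simplex. The maximizer $\vw(\vnu)$ is the \emph{optimal weight vector}, and $T(\vnu)$ is the \emph{characteristic time}, written here in its Gaussian closed form. \citet{GK16} showed that $T(\vmu)\log(1/\delta)$ is the best possible expected number of samples, to first order as $\delta\to0$. Their \TaS strategy follows the optimal weights of the empirical means, with some forced exploration.

\citet{BGK22} proposed \EBS, which follows instead the weights of a bandit chosen in a confidence region so as to favor exploration. Their main result (Theorem~5 there) bounds the tail and the expectation of $\tau_\delta$ on an event of probability at least $1-\gamma$, for all $\delta$ below an explicit $\delta_0$. Its proof shows that the sampling frequencies approach $\vw(\vmu)$ at a known rate. To this end, the authors express $\vw$ through the root of a rational function (their Proposition~8), prove three monotonicity results (Lemmas~11--13), and establish quantitative regularity of $\vw$ and $g$ (Theorem~14 and Proposition~15). A second deviation bound and the summation of a series complete the argument.

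\paragraph*{Contributions}
We prove this theorem, for the same strategy, without any of these ingredients. The only fact that we use about $\vw(\vnu)$ is that it maximizes $g(\vnu,\cdot)$. One comparison between the gaps of $\vmu$ and those of a bandit examined by the strategy gives both a linear exploration rate and the near-optimality of the target weights. Summing over time then bounds the stopping statistic from below, on every trajectory with valid confidence intervals. The only probabilistic step is a union bound.

The idea of adding up the values of the successive targets, rather than proving that the targets converge, is not ours. It underlies the analysis of \citet{DKM19}, and \citet{PBC25} apply it to \TaS by comparing each target with the true optimal weights, as we do. These works, like that of \citet{JD23} on a Top Two algorithm, bound the full expectation of $\tau_\delta$ for other sampling rules. The first two rely respectively on optimism about the value of the max-min problem and on forced exploration, and \EBS uses neither. Proposition~\ref{prop:target} is the new step that replaces them. We know of no earlier proof of the theorem besides the original one.

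Section~\ref{sec:strategy} recalls the strategy and states the theorem. Section~\ref{sec:value} presents the deterministic results behind it, and Section~\ref{sec:conclusion} concludes. Complete proofs are in the appendices.

\section{The strategy and its guarantee}\label{sec:strategy}

We fix $\vmu\in\cG^*$ and label the arms so that arm $1$ is the best. We write $\Delta_{\min}(\vnu)$ and $\Delta_{\max}(\vnu)$ for the smallest and largest positive gaps of $\vnu$, and $w_{\min}(\vnu)=\min_aw_a(\vnu)$. The argument is omitted from $T$, $\vw$, $w_{\min}$ and the gaps when it is $\vmu$. After $t$ rounds, $\vN(t)$ is the vector of numbers of draws and $\hat\vmu(t)$ the vector of empirical means.

\subsection{Target Weights}\label{sec:targets}

Algorithm~1 of \citet{BGK22} associates a \emph{target} in $\Sigma_K$ with any box $\prod_a[l_a,u_a]$ such that $l_a<u_a$ for all $a$. Let $m=\min_au_a$ and $M=\max_al_a$.
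\begin{itemize}
\item If $m\geq M$, the target is $(1/K,\dots,1/K)$.
\item If $m<M$, each arm $a$ with $u_a>M$ defines a \emph{candidate} $\vnu^{(a)}$, whose unique best arm is $a$:
\[
\nu^{(a)}_a=u_a\;,\qquad \nu^{(a)}_b=\max(l_b,m)\quad\text{for }b\neq a\;.
\]
The target is $\vw(\vnu^{(a)})$, for a candidate with the largest value of $w_{\min}(\vnu^{(a)})$.
\end{itemize}

\subsection{Sampling and Stopping}

\paragraph*{Sampling rule}
Given $\gamma\in(0,1)$, \EBS first draws each arm once. For $t\geq K$, let $\tilde\vw(t)$ be the target of the box
\[
\CR(t)=\prod_{a\in[K]}\bigl[\hat\mu_a(t)\pm C(N_a(t))\bigr]\;,
\qquad\text{where}\quad C(n)=2\sqrt{\frac{\log(4Kn/\gamma)}{n}}\;,
\]
and let $\tilde\vw(t)$ be uniform for $t<K$. For $t\geq K$ the next arm is
\begin{equation}\label{eq:rule}
A_{t+1}\in\argmin_{a\in[K]}\Bigl(N_a(t)-\sum_{s=1}^t\tilde w_a(s)\Bigr)\;.
\end{equation}
This rule does not involve $\delta$, so we let it run forever and define
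\[
\cE=\bigl\{\vmu\in\CR(t)\text{ for all }t\geq K\bigr\}\;.
\]
The following lemma corresponds to Lemma~2 of \citet{BGK22}. Appendix~\ref{app:conf} gives a direct proof.

\begin{lemma}\label{lem:conf}
One has $\P_{\vmu}(\cE)\geq1-\gamma$.
\end{lemma}

\paragraph*{Stopping rule}
The time $\tau_\delta$ is the first $t\geq K$ at which the statistic
\[
Z(t)=\max_a\min_{b\neq a}\frac12\,\frac{N_a(t)N_b(t)}{N_a(t)+N_b(t)}\bigl(\hat\mu_a(t)-\hat\mu_b(t)\bigr)\bigl|\hat\mu_a(t)-\hat\mu_b(t)\bigr|
\]
exceeds $\beta(t,\delta)=\log(Rt^\alpha/\delta)$. The constant $R=R(K,\alpha)$ serves to control the probability of error, and any $R>0$ is allowed below. The maximum is attained at an empirical best arm. Hence $Z(t)\geq0$, and $Z(t)=g(\hat\vmu(t),\vN(t))$ when that arm is unique.

\subsection{Main Result}

\begin{theorem}[Non-asymptotic bound]\label{thm:main}
Let $\gamma\in(0,1)$, $\alpha\in[1,2]$, $\eta\in(0,1]$ and $\vmu\in\cG^*$. Define $\delta_0$ by
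\begin{equation}\label{eq:delta0}
\log\frac1{\delta_0}=\max\Bigl\{\frac{2(K+\log R)}{\eta}\,,\ 2B\log\frac{16BKT}{\gamma}\Bigr\}\;,
\qquad\text{where}\quad B=\Bigl(\frac{128\,\Delta_{\max}}{\eta\,\Delta_{\min}}\Bigr)^2\;.
\end{equation}
On the event $\cE$, which has probability at least $1-\gamma$, \EBS satisfies
\begin{equation}\label{eq:main}
\forall\delta\in(0,\delta_0],\qquad \tau_\delta\leq(1+\eta)\,T\log(1/\delta)\;.
\end{equation}
In particular, for all $\delta\in(0,\delta_0]$ and $t>(1+\eta)T\log(1/\delta)$,
\begin{align}
\P_{\vmu}\bigl(\{\tau_\delta>t\}\cap\cE\bigr)&\leq2Kt\exp\Bigl(-\frac{t\,w_{\min}}{4T^2\log^{2/3}(1/\delta)}\Bigr)\;,\label{eq:tail}\\
\E_{\vmu}[\tau_\delta\mathbf 1_{\cE}]&\leq(1+\eta)T\log(1/\delta)+\frac{2^7KT^4}{w_{\min}^2}\exp\Bigl(-\frac{w_{\min}}{4T}\log^{1/3}(1/\delta)\Bigr)\log^2(1/\delta)\;.\label{eq:mean}
\end{align}
\end{theorem}

The proof is in Appendix~\ref{app:main}. We observe that:
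\begin{itemize}
\item Inequalities~\eqref{eq:tail} and~\eqref{eq:mean} are the two conclusions of Theorem~5 of \citet{BGK22}. By~\eqref{eq:main}, the probability in~\eqref{eq:tail} is in fact zero and the last term of~\eqref{eq:mean} can be deleted.
\item The range of $\delta$ contains the one given explicitly at the end of the original proof (see Appendix~\ref{app:compare}, where $R\geq1$).
\item The distribution of the samples matters only in Lemma~\ref{lem:conf}. Like the original theorem, the result therefore extends to $1$-sub-Gaussian arms.
\end{itemize}

\section{About the value of the target weights}\label{sec:value}

The two results of this section involve no randomness. They are proved in Appendix~\ref{app:value}.

\subsection{Elementary Properties of $g$}

\begin{lemma}\label{lem:g}
Let $\vnu,\vnu'\in\R^K$ have the same unique best arm, and let $\vv,\vv'\in[0,\infty)^K$.
\begin{enumerate}
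\item[(a)] The map $g(\vnu,\cdot)$ is nondecreasing in each coordinate, and $g(\vnu,\vv+\vv')\geq g(\vnu,\vv)+g(\vnu,\vv')$.
\item[(b)] If $\kappa>0$ and $\Delta_b(\vnu')\geq\kappa\Delta_b(\vnu)$ for all $b$, then $g(\vnu',\vv)\geq\kappa^2g(\vnu,\vv)$.
\item[(c)] One has $g(\vnu,\vv)\leq\frac12\Delta_{\max}(\vnu)^2\min_av_a$.
\end{enumerate}
\end{lemma}

By (c), weights with a large value cannot neglect any arm. For instance, as $g(\vmu,\vw)=1/T$,
\begin{equation}\label{eq:rho}
\rho:=\frac{2}{T\Delta_{\max}^2}\leq w_{\min}\leq\frac1K\;.
\end{equation}

\subsection{Exploration and Near-Optimality}

The original analysis shows that the target weights are at least $w_{\min}$, which requires knowing how the maximizer in~\eqref{eq:g} moves with the means. We ask only for the lower bound $\rho$, which is defined through the maximum and can be handled with Lemma~\ref{lem:g}(b). This loses at most a factor $2$ (see Appendix~\ref{app:compare}).

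\begin{proposition}\label{prop:target}
Let $\vv$ be the target of a box $\prod_a[l_a,u_a]$ that contains $\vmu$.
\begin{enumerate}
\item[(i)] For every arm $a$, one has $v_a\geq\rho$.
\item[(ii)] If $u_a-l_a\leq\varepsilon\Delta_{\min}$ for all $a$, then $g(\vmu,\vv)\geq(1-6\varepsilon)/T$.
\end{enumerate}
\end{proposition}

Both points come from one observation: if the gaps of the candidate $\vnu^{(1)}$ are rescaled so that the largest equals $\Delta_{\max}$, they dominate the gaps of $\vmu$. Such a rescaling already appears in the proofs of Lemmas~12 and~13 of \citet{BGK22}. It is applied there to the weights, and here to the value $g$.

\section{Conclusion}\label{sec:conclusion}

The non-asymptotic guarantee of \EBS follows from a comparison of gaps, the superadditivity of $g$ and a union bound. The argument does not give the convergence of the sampling frequencies, for which the regularity results of \citet{BGK22} remain useful. Like the theorem it proves, it says nothing about the stopping time outside $\cE$. Since it never solves the optimization problem, it may help with non-Gaussian models, where the first task would be to find a substitute for the scaling property in Lemma~\ref{lem:g}(b).

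\begin{thebibliography}{9}

\bibitem[Barrier et~al.(2022)]{BGK22}
Barrier, A., Garivier, A., and Koc\'ak, T. (2022).
A non-asymptotic approach to best-arm identification for Gaussian bandits.
In \emph{International Conference on Artificial Intelligence and Statistics}. arXiv:2105.12978.

\bibitem[Degenne et~al.(2019)]{DKM19}
Degenne, R., Koolen, W.~M., and M\'enard, P. (2019).
Non-asymptotic pure exploration by solving games.
In \emph{Advances in Neural Information Processing Systems}. arXiv:1906.10431.

\bibitem[Garivier and Kaufmann(2016)]{GK16}
Garivier, A. and Kaufmann, E. (2016).
Optimal best arm identification with fixed confidence.
In \emph{Conference on Learning Theory}. arXiv:1602.04589.

\bibitem[Jourdan and Degenne(2023)]{JD23}
Jourdan, M. and Degenne, R. (2023).
Non-asymptotic analysis of a UCB-based Top Two algorithm.
In \emph{Advances in Neural Information Processing Systems}. arXiv:2210.05431.

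\bibitem[Poiani et~al.(2025)]{PBC25}
Poiani, R., Bernasconi, M., and Celli, A. (2025).
Non-asymptotic analysis of (Sticky) Track-and-Stop. arXiv:2505.22475.

\end{thebibliography}

\appendix

\section*{Appendix outline}

Appendices~\ref{app:conf}, \ref{app:value} and~\ref{app:main} form the whole proof of Theorem~\ref{thm:main}. The only outside result they use is the Gaussian tail bound. Appendix~\ref{app:compare} compares our $\delta_0$ with the original one and is not needed for the proof.

\section{Proof of Lemma~\ref{lem:conf}}\label{app:conf}

As usual, we draw in advance an i.i.d.\ sequence of samples for each arm. If $\hat\mu_{a,n}$ is the mean of the first $n$ samples of arm $a$, then $\hat\mu_a(t)=\hat\mu_{a,N_a(t)}$. Therefore
\[
\P_{\vmu}(\cE^c)\leq\P_{\vmu}\bigl(\exists a,n:\ |\hat\mu_{a,n}-\mu_a|\geq C(n)\bigr)
\leq2K\sum_{n\geq1}e^{-nC(n)^2/2}
=2K\sum_{n\geq1}\Bigl(\frac{\gamma}{4Kn}\Bigr)^2\leq\gamma\;.
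\]

\section{Proofs of the results of Section~\ref{sec:value}}\label{app:value}

\begin{proof}[Proof of Lemma~\ref{lem:g}]
Since $\frac{xy}{x+y}=\min_{\theta\in[0,1]}\{\theta^2x+(1-\theta)^2y\}$, the map $g(\vnu,\cdot)$ is a minimum of linear forms with nonnegative coefficients. This gives (a). Point (b) is immediate from~\eqref{eq:g}. Point (c) holds because $\frac{xy}{x+y}\leq\min(x,y)$ and every arm appears in some term of the minimum in~\eqref{eq:g}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:target}]
(i) If $m\geq M$, the target is uniform and~\eqref{eq:rho} applies. Suppose that $m<M$. We have $u_1>l_1$, and $u_1\geq\mu_1>\mu_b\geq l_b$ for $b\neq1$. Thus $u_1>M$, and $\vnu=\vnu^{(1)}$ is a candidate. Its gaps are $\Delta_b(\vnu)=\min(u_1-l_b,\,u_1-m)$ for $b\neq1$. With $\kappa=(u_1-m)/\Delta_{\max}>0$, we claim that
\begin{equation}\label{eq:key}
\forall b\neq1,\qquad\kappa\Delta_b\leq\Delta_b(\vnu)\leq\kappa\Delta_{\max}\;.
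\end{equation}
As $u_1-m=\kappa\Delta_{\max}$, only the inequality $\kappa\Delta_b\leq u_1-l_b$ needs checking. Let $d=u_1-\mu_1\geq0$. Since $m\geq\min_a\mu_a$, we have $u_1-m\leq\Delta_{\max}+d$, so that
\[
\kappa\Delta_b\leq\Bigl(1+\frac{d}{\Delta_{\max}}\Bigr)\Delta_b\leq\Delta_b+d=u_1-\mu_b\leq u_1-l_b\;.
\]
This proves~\eqref{eq:key}. Using in turn Lemma~\ref{lem:g}(b), the optimality of $\vw(\vnu)$ and Lemma~\ref{lem:g}(c), we deduce
\begin{equation}\label{eq:chain}
\frac{\kappa^2}{T}\leq g\bigl(\vnu,\vw(\vmu)\bigr)\leq g\bigl(\vnu,\vw(\vnu)\bigr)\leq\frac{\kappa^2\Delta_{\max}^2}{2}\,w_{\min}(\vnu)\;.
\end{equation}
Hence $w_{\min}(\vnu)\geq\rho$. By the choice of the target among the candidates, $\min_av_a\geq w_{\min}(\vnu)\geq\rho$.

(ii) We may assume $\varepsilon<1/6$, since $g\geq0$. Then $l_1-u_b\geq\Delta_b-2\varepsilon\Delta_{\min}>0$ for all $b\neq1$. So $m<M$, the only candidate is $\vnu=\vnu^{(1)}$, and $\vv=\vw(\vnu)$. From $m\leq\min_a\mu_a+\varepsilon\Delta_{\min}$ we get $\kappa\geq1-\varepsilon$. Moreover $\Delta_b(\vnu)\leq u_1-l_b\leq(1+2\varepsilon)\Delta_b$ for $b\neq1$. By Lemma~\ref{lem:g}(b) and~\eqref{eq:chain},
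\[
g(\vmu,\vv)\geq\frac{g(\vnu,\vw(\vnu))}{(1+2\varepsilon)^2}
\geq\Bigl(\frac{1-\varepsilon}{1+2\varepsilon}\Bigr)^2\frac1T
\geq\frac{(1-3\varepsilon)^2}{T}\geq\frac{1-6\varepsilon}{T}\;.\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{app:main}

We bound from below first the numbers of draws, then the statistic $Z(t)$, which we finally compare with the threshold at one well-chosen time. Throughout we work on $\cE$. By Proposition~\ref{prop:target}(i) and~\eqref{eq:rho}, we then have $\tilde w_a(s)\geq\rho$ for all $a$ and $s$.

\subsection*{Step 1: counting the draws}

We repeat the tracking argument of \citet{GK16}. For $t\geq K$, the $K$ differences $N_a(t)-\sum_{s=1}^t\tilde w_a(s)$ sum to zero. They are all at most $1$, by induction. This is clear at $t=K$. At each later round, the difference of the arm chosen by~\eqref{eq:rule} is nonpositive and grows by at most $1$, while the others do not grow. It follows that every difference is at least $-(K-1)$.

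Let $t_0=\lfloor K/\rho\rfloor\geq K$. The first $t_0$ targets give each arm a total weight of at least $\rho t_0\geq K-1$, which covers this deficit. Hence
\begin{equation}\label{eq:counts}
\forall j\geq1,\ \forall a\in[K],\qquad N_a(t_0+j)\geq\sum_{i=1}^j\tilde w_a(t_0+i)\geq\rho j\;.
\end{equation}

\subsection*{Step 2: bounding the stopping statistic from below}

Fix $t\geq K$, and set $n=t-t_0$, $\ell=\log(4Kt/\gamma)$ and $c=4\sqrt{\ell/\rho}\,/\Delta_{\min}$. We show that
\begin{equation}\label{eq:Zraw}
T\,Z(t)\geq n-14c\sqrt t\;.
\end{equation}
Since $Z(t)\geq0$, we may assume $n>14c\sqrt t$, so that $n\geq1$ and $c/\sqrt n<1/14$. By~\eqref{eq:counts}, for $1\leq j\leq n$ the intervals of $\CR(t_0+j)$ have length
\[
2C\bigl(N_a(t_0+j)\bigr)\leq4\sqrt{\frac{\ell}{\rho j}}=\frac{c}{\sqrt j}\,\Delta_{\min}\;.
\]
Inequality~\eqref{eq:counts}, Lemma~\ref{lem:g}(a) and Proposition~\ref{prop:target}(ii) then give
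\[
T\,g\bigl(\vmu,\vN(t)\bigr)\geq\sum_{j=1}^nT\,g\bigl(\vmu,\tilde\vw(t_0+j)\bigr)
\geq\sum_{j=1}^n\Bigl(1-\frac{6c}{\sqrt j}\Bigr)\geq n-12c\sqrt n>0\;.
\]
At time $t$, each empirical mean is within $c\Delta_{\min}/(2\sqrt n)$ of the true one. So $\hat\mu_1(t)-\hat\mu_b(t)\geq(1-c/\sqrt n)\Delta_b>0$ for all $b\neq1$, and Lemma~\ref{lem:g}(b) yields
\[
T\,Z(t)=T\,g\bigl(\hat\vmu(t),\vN(t)\bigr)\geq\Bigl(1-\frac{2c}{\sqrt n}\Bigr)\bigl(n-12c\sqrt n\bigr)\geq n-14c\sqrt n\;.
\]
This proves~\eqref{eq:Zraw}. By the definition of $\rho$, we have $t_0/T\leq K\Delta_{\max}^2/2\leq K/2$ and $c=\sqrt{8T\ell}\,\Delta_{\max}/\Delta_{\min}$. As $14\sqrt8<40$, we conclude that
\begin{equation}\label{eq:Z}
Z(t)\geq\frac tT-\frac K2-40\,\frac{\Delta_{\max}}{\Delta_{\min}}\sqrt{\frac{t\,\ell}{T}}\;.
\end{equation}

\subsection*{Step 3: crossing the threshold}

Let $\delta\leq\delta_0$, $L=\log(1/\delta)$ and $t=\lfloor(1+\eta)TL\rfloor$. We have $T\geq2K$ by~\eqref{eq:rho} and $L\geq1$ by~\eqref{eq:delta0}, so $K\leq t\leq2TL$. By~\eqref{eq:delta0} and the inequality $\log x\leq x$,
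\[
\ell=\log\frac{4Kt}{\gamma}\leq\log\frac{16BKT}{\gamma}+\log\frac{L}{2B}\leq\frac LB\;.
\]
Moreover $t/T\geq(1+\eta)L-K/2$ and $\beta(t,\delta)\leq L+\log R+2\ell$. Inserting these bounds in~\eqref{eq:Z} and using~\eqref{eq:delta0} again,
\begin{align*}
Z(t)-\beta(t,\delta)&\geq\eta L-(K+\log R)-40\,\frac{\Delta_{\max}}{\Delta_{\min}}\sqrt{\frac2B}\;L-\frac{2L}{B}\\
&\geq\eta L\Bigl(1-\frac12-\frac{57}{128}-\frac1{128}\Bigr)>0\;.
\end{align*}
Thus $\tau_\delta\leq t$, which is~\eqref{eq:main}. Inequalities~\eqref{eq:tail} and~\eqref{eq:mean} follow at once. \qed

\begin{remark}
Inequality~\eqref{eq:Z} uses only the confidence regions up to time $t$. For each $\delta\leq\delta_0$, the bound on $\tau_\delta$ therefore also holds on the event $\{\vmu\in\CR(s)\text{ for }K\leq s\leq\tau_\delta\}$ used by \citet{BGK22}. One may also intersect the confidence intervals with $[0,1]$. The proof is then unchanged if $\cE$ is defined by the strict inequalities $|\hat\mu_{a,n}-\mu_a|<C(n)$, which Appendix~\ref{app:conf} allows and which ensure $l_a<u_a$.
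\end{remark}

\section{Comparison with the original range of risks}\label{app:compare}

We take $R\geq1$, as one may since increasing $R$ preserves the guarantee on the probability of error. The proof of \citet{BGK22} ends with the condition $\log(1/\delta)\geq L_1$, where
\[
L_1=\frac{7^3\max(2\cdot160^2,K)}{\eta^3\Delta_{\min}w_{\min}^2}\,\Lambda
\qquad\text{and}\qquad
\Lambda=\log\frac{7^2\cdot2\cdot640^2\,eKR^{1/2}}{\eta^2\Delta_{\min}^2w_{\min}\gamma}\;.
\]
We check that our $\log(1/\delta_0)$ is smaller than $L_1$.

All the terms of the minimum defining $g(\vmu,\vw)$ are equal, as noted by \citet{GK16}. Otherwise one could decrease some $w_b$ without changing $g$, and renormalizing would increase $g$. Since $\frac12\min(x,y)\leq\frac{xy}{x+y}\leq\frac{x+y}4$, the terms of the worst and of the second best arm give
\begin{equation}\label{eq:compare}
\frac{w_{\min}\Delta_{\max}^2}{4}\leq\frac1T\leq\frac{\Delta_{\min}^2}{8}\;.
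\end{equation}
In particular $\rho\geq w_{\min}/2$. Together with $K\leq1/w_{\min}$ and $\log R\leq2\Lambda$, this yields
\[
2B\leq\frac{2^{14}}{\eta^2w_{\min}}\;,\qquad
\frac{16BKT}{\gamma}\leq\frac{2^{20}K}{\eta^2\Delta_{\min}^2w_{\min}\gamma}\leq e^{\Lambda}\;,\qquad
\frac{2(K+\log R)}{\eta}\leq\frac{6\Lambda}{\eta\,w_{\min}}\;.
\]
As $7^3\cdot2\cdot160^2\geq2^{24}$, we obtain
\[
\log\frac1{\delta_0}\leq\frac{2^{14}\Lambda}{\eta^2w_{\min}}\leq2^{-10}\,\eta\,\Delta_{\min}\,w_{\min}\,L_1<L_1\;.
\]

\begin{remark}
A comment following the original theorem states that $w_{\min}\geq\Delta_{\min}/(2K)$. It is not part of the theorem, and a square is missing from it: for $\vmu=(1,0.9,0)$, Inequalities~\eqref{eq:compare} give $w_{\min}\leq1/200<1/60$. Uniform weights show that $T\leq4K/\Delta_{\min}^2$, so~\eqref{eq:rho} gives the corrected bound $w_{\min}\geq\Delta_{\min}^2/(2K)$.
\end{remark}

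\end{document}
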